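\documentclass[a4paper,12pt]{article}
\usepackage[left=3cm,right=2cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{Rmk}{Remark}
\theoremstyle{plain}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}
\newtheorem{innerphase}{Theorem}
\newenvironment{phase}[1]{\renewcommand\theinnerphase{#1}\innerphase}{\endinnerphase}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\G}{\mathrm{Gumbel}}
\newcommand{\e}{\varepsilon}
\newcommand{\Dto}{\overset{D}{\implies}}

\begin{document}

\title{All Limit Laws for Covering the Discrete Circle}
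\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arcs with independent lengths, distributed as a fixed random variable $R$, are placed uniformly on $\Z/n\Z$ until it is covered. With no assumption on $R$, we determine when the cover time has a limit law and what that law is. A limit exists if and only if one explicit numerical sequence converges. The possible limits form a one-parameter family: the Gumbel law, the uniform law on $[0,1]$ capped at a level $c\in(0,1]$, an explicit pre-exponential family, and the exponential law. Thus the four phases found by Campos and Teixeira are the only ones, and each is described by a necessary and sufficient condition. We also show that a finite mean is neither necessary nor sufficient for Gumbel fluctuations, and that the Mandelbrot--Shepp model of intensity $\alpha$ covers the circle with probability $\min\{\alpha,1\}$.
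\end{abstract}

{\footnotesize Keywords: Coupon Collector; Covering Processes; Regular Variation; Domains of Attraction.}

\section{Introduction and motivation}\label{sec:intro}

When random arcs accumulate on a circle, the covering can end in different ways. If the arcs are short, the last holes are isolated and are filled one by one, as in the coupon collector problem \cite{ER}. If the lengths have a very heavy tail, a single arc does all the work. Campos and Teixeira \cite{CT} exhibited four phases on the discrete circle, ranging from one of these extremes to the other. They asked for the exact number of phases and for the conditions that delimit them. This article answers that question and computes the limit law in every phase.

We use the model of \cite{CT}. Let $R$ be a random variable with values in $\N$, and put
\[
f(x)=\P(R\ge x)\quad(x>0),\qquad m(k)=\sum_{i=1}^k f(i)=\E\min\{R,k\}\quad(k\ge0).
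\]
Take independent \textbf{radii} $(R_k)_k$ distributed as $R$, and independent \textbf{positions} $(U_k)_k$ uniform on $\Z/n\Z$. The $k$-th arc is $\{U_k,U_k+1,\dots,U_k+R_k-1\}\subset\Z/n\Z$. The \textbf{cover time} $\tau_n$ is the number of arcs needed to cover $\Z/n\Z$. When the arcs arrive at the jumps of an independent Poisson process of rate one, the moment at which the covering is completed is the \textbf{continuous cover time} $T_n$.

We say that $T_n$ \textbf{has a limit law} if $(T_n-b_n)/a_n$ converges in distribution to a non-constant random variable, for some $a_n>0$ and $b_n\in\R$. Two laws have the same \textbf{type} if one is the image of the other under an increasing affine map. The behavior of $T_n$ is governed by the sequences
\begin{equation}\label{eq:def}
\sigma_n=\max_{0\le k<n}\frac{m(n)-m(k)}{1+\ln\frac{n+1}{k+1}},\qquad
\kappa_n=\frac{nf(n)}{\sigma_n},\qquad
\theta_n=\frac{nf(n)\ln n}{m(n)}.
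\end{equation}
We will see that $T_n$ is always of order $n/\sigma_n$. So $\kappa_n$ measures how many arcs of length at least $n$ are expected on the time scale of the covering. Let $c_*=3.146\ldots$ be the root of $c-\ln c=2$ in $(1,\infty)$, and let $V$ be uniform on $[0,1]$.

\begin{Theo}[Classification]\label{teo:main}
For any distribution of $R$, the cover time $T_n$ has a limit law if and only if $\kappa_n$ converges. In that case $c=\lim\kappa_n$ belongs to $[0,c_*]$, and the type of the limit is as follows, with $Z_p$ defined in \eqref{eq:Zp}.
\begin{center}
\begin{tabular}{lll}
Value of $c$ & Phase & Limit\\ \hline
$c=0$ & Gumbel & $\G(0,1)$\\
$0<c\le1$ & compact support & $\min\{V,c\}$\\
$1<c<c_*$ & pre-exponential & $Z_p$, where $p=c-2-\ln c$\\
$c=c_*$ & exponential & $\mathrm{Exp}(1)$
\end{tabular}
\end{center}
Every $c\in[0,c_*]$ occurs, and different values of $c$ give different types.
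\end{Theo}

Theorems \ref{teo:A} to \ref{teo:D} give the details of each phase. They carry the same letters as the theorems of \cite{CT} that they strengthen, and related work is discussed after each one.

\begin{phase}{A}[Gumbel Phase]\label{teo:A}
For any distribution of $R$, the following are equivalent:
\begin{enumerate}
\item $\kappa_n\to0$;
\item $\theta_n\to0$;
\item $\dfrac{m(n)}{n}T_n-\ln n\Dto\G(0,1)$, the law with distribution function $\exp\{-e^{-x}\}$;
\item $T_n/t_n\to1$ in probability, for some deterministic sequence $(t_n)_n$.
\end{enumerate}
\end{phase}

In \cite[Theorem A]{CT} the Gumbel limit is proved when $\E R^{1+\e}<\infty$, with $\E R$ in place of $m(n)$. Janson obtained Gumbel limits for continuous coverings by sets of random size \cite{J83,J86}, and for arcs of fixed length with discrete endpoints \cite{J88}. Property 4 is studied for general coupon collectors by Aldous \cite{Al}, who gives an abstract criterion, and by Falgas-Ravry, Larsson and Markstr\"om \cite{FLM}, who give sufficient conditions.

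\begin{Rmk}
Theorem \ref{teo:A} applies to some radii with infinite mean. For $f(r)\sim 1/(r\ln r\ln\ln r)$ a new phase was expected in \cite[Section 7]{CT}. Here $\theta_n\to0$, so the limit is Gumbel.
\end{Rmk}

For integrable radii, Theorem \ref{teo:A} gives the exact range of validity of \cite[Theorem A]{CT}. It also disproves the law of large numbers proposed in \cite[Section 7]{CT} for all $R\in L^1$.

\begin{Cor}\label{cor:mean}
Assume $\mu=\E R<\infty$.
\begin{enumerate}
\item $\frac{\mu}{n}T_n-\ln n\Dto\G(0,1)$ if and only if $\E[(R-n)^+]\ln n\to0$. In particular, $\E[R\ln R]<\infty$ is sufficient.
\item $T_n/(n\ln n)$ converges in probability to a positive constant if and only if $nf(n)\ln n\to0$. The constant is then $1/\mu$.
\item There is a radius with $\E[R\ln^aR]<\infty$ for all $a\in(0,1)$ such that $T_n/(n\ln n)$ does not converge in probability to any constant.
\end{enumerate}
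\end{Cor}

For the other phases, recall that $f\in\RV_p$ if $f$ is positive and $f(xt)/f(t)\to x^p$ as $t\to\infty$, for every $x>0$. Write $E_a(z)=\sum_{j\ge0}z^j/\Gamma(1+aj)$ for the Mittag-Leffler function.

\begin{phase}{B}[Compact Support Phase]\label{teo:B}
If $f\in\RV_{-1}$, then $\limsup\kappa_n\le1$, and along any subsequence on which $\kappa_n\to c$,
\begin{equation}\label{eq:B}
f(n)T_n\Dto\min\{V,c\}.
\end{equation}
If the whole sequence $\kappa_n$ converges to $c\in(0,1]$, then $f\in\RV_{-1}$ automatically. For $c\in(0,1)$ this convergence is equivalent to $\theta_n\to c$, and it implies that for every $x\in\R$,
\begin{equation}\label{eq:ML}
\P\Big(\frac{m(n)}{n}T_n-\ln n\le x\Big)\longrightarrow c+(1-c)\,E_{1-c}\big(-\Gamma(1-c)e^{-x}\big).
\end{equation}
\end{phase}

The limit in \eqref{eq:B} has an atom of mass $1-c$, and \eqref{eq:ML} describes the fluctuations inside it. In \cite[Section 3]{CT} it is shown, for $f\in\RV_{-1}$ and under two further hypotheses, that the subsequential limits of $f(n)T_n$ are non-degenerate and compactly supported. By Theorem \ref{teo:B}, the exact condition for this is $\liminf\kappa_n>0$.

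\begin{Rmk}\label{rmk:log}
Let $f(r)\sim(\ln r)^b/r$, which for $b>-1$ is the family of \cite[Theorem B]{CT}. Then $f(n)T_n\Dto\min\{V,1+b\}$ for every $b>-1$. The limit is therefore uniform for $b\ge0$, and has an atom of mass $|b|$ for $-1<b<0$. For $b\le-1$ we are in the Gumbel phase.
\end{Rmk}

The continuous counterpart of this phase is the Mandelbrot--Shepp model \cite{Ma,ShL}. Take a Poisson process on $[0,1)\times(0,\infty)$ with intensity $\alpha\,dx\,dy/y^2$, and project the open intervals $(x,x+y)$ onto $\R/\Z$. The \textbf{cover function} $\pi(\alpha)$ is the probability that these arcs cover $\R/\Z$.

\begin{phase}{B*}\label{teo:Bs}
For every $\alpha>0$, $\pi(\alpha)=\min\{\alpha,1\}$.
\end{phase}

The threshold $\alpha=1$ follows from Shepp's criterion \cite{ShC}, as shown in \cite{CT}. There $\pi$ is identified as the limiting distribution function of $T_n/n$ for $f(r)=1/r$, and finding its value is the second open question of that paper.

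Now let $p\in(-1,0]$ and $\gamma=1+p$. Let $\chi_k$ be the $k$-th cumulant of $\xi^\gamma$, where $\xi$ is exponential with mean one. Equivalently,
\[
\sum_{k\ge1}\frac{\chi_k}{k!}w^k=\ln\sum_{k\ge0}\frac{\Gamma(1+k\gamma)}{k!}w^k.
\]
We will show that the following formula defines a random variable $Z_p\ge0$:
\begin{equation}\label{eq:Zp}
\P(Z_p>\alpha)=1+\sum_{k\ge1}\frac{\chi_k}{k!\,\Gamma(k\gamma)}\Big(-\frac{\alpha}{\gamma}\Big)^k,\qquad\alpha\ge0.
\end{equation}

\begin{phase}{C}[Pre-Exponential Phase]\label{teo:C}
Let $p\in(-1,0)$. Then $T_n$ has a limit law of the type of $Z_p$ if and only if $f\in\RV_p$. In that case $f(n)T_n\Dto Z_p$.
\end{phase}

For $f\in\RV_p$, \cite[Theorem C]{CT} gives tightness and bounds on the subsequential limits.

\begin{phase}{D}[Exponential Phase]\label{teo:D}
$T_n$ has a limit law of exponential type if and only if $f\in\RV_0$. In that case $f(n)T_n\Dto\mathrm{Exp}(1)$.
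\end{phase}

Here sufficiency is \cite[Theorem D]{CT}, and only necessity is new. All the proofs start from the following result, which holds for every radius and every $n$.

\begin{Theo}[Exact law]\label{teo:exact}
For every $\lambda>0$, as formal power series in $z$,
\begin{equation}\label{eq:exact}
\sum_{n\ge1}\P(T_n>\lambda n)\frac{z^n}{n}=\ln\sum_{k\ge0}e^{-\lambda m(k)}z^k.
\end{equation}
Moreover, for every $n\geq1$ the variable $W_n=\sigma_nT_n/n$ satisfies
\begin{equation}\label{eq:order}
\P(W_n\le s)\le6s\quad(s\ge0),\qquad \P(W_n>s)\le2e^{-s}\quad(s\ge1),\qquad \frac1{12}\le\E W_n\le2.
\end{equation}
\end{Theo}

\begin{Rmk}
The ingredients of Theorem \ref{teo:exact} are classical. Inclusion--exclusion for arcs goes back to Stevens \cite{St}, and Siegel and Holst \cite{SH} gave an exact formula for random lengths on the continuous circle. Domb \cite{Do} used transforms for Poisson intervals. The renewal structure of the vacant set on a half-line appears in \cite{Ma,ShL,FFS}. Its discrete version, which underlies \eqref{eq:renewal} below, is used for rumor processes in \cite{JMZ,GGJR}. Second moment bounds are standard in the subject \cite{Ka}, and \eqref{eq:exact} has the same shape as Sparre Andersen's identity for ladder epochs \cite[XII.7]{Fe}.
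\end{Rmk}

\begin{Rmk}
All the limit theorems above, including their converses, hold with $\tau_n$ in place of $T_n$. See Subsection \ref{subsec:discrete}.
\end{Rmk}

Section \ref{sec:exact} proves Theorem \ref{teo:exact} and the estimates used later. Sections \ref{sec:gumbel}, \ref{sec:compact} and \ref{sec:preexp} establish convergence in each phase, and Section \ref{sec:MS} proves Theorem \ref{teo:Bs}. Section \ref{sec:converse} shows that there are no other limits. Open questions are in Section \ref{sec:open}, and the Appendix contains the deterministic lemmas.

\textbf{Notations:} We write $\N=\{1,2,\dots\}$, and $k_n$ is a value of $k$ attaining the maximum in \eqref{eq:def}. For a sequence $v$, we put $v^{*j}(n)=\sum v_{i_1}\cdots v_{i_j}$, where the sum is over \emph{positive} integers with $i_1+\dots+i_j=n$. For a function $\phi$ on $(0,\infty)$, $\phi^{*j}$ is the usual convolution power.

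\section{The law of the cover time}\label{sec:exact}

We state two propositions, deduce Theorem \ref{teo:exact} from them, and then prove them. Fix $\lambda>0$. At time $\lambda n$, the numbers of arcs with a given position and a given length $r$ are independent Poisson variables with mean $\lambda\P(R=r)$. Let $\V$ be the set of vacant sites at that time, and put
\[
\pi_n(\lambda)=\P(T_n\le\lambda n)=\P(\V=\emptyset),\qquad q_n(\lambda)=1-\pi_n(\lambda).
\]
Define also
\[
u_k=e^{-\lambda m(k)},\qquad D_k=u_{k-1}-u_k=u_{k-1}\big(1-e^{-\lambda f(k)}\big),\qquad S_n=\sum_{k=0}^{n-1}u_k,
\]
\[
A_n(\lambda)=\frac{S_n}{nu_n}=\frac1n\sum_{k=0}^{n-1}e^{\lambda(m(n)-m(k))}.
\]
We often omit $\lambda$. Summation by parts gives $\sum_{k=1}^nkD_k=S_n-nu_n$.

We also place arcs on the half-line $\N$, with the same Poisson intensities at each site. Let $h_j$ be the probability that they cover $\{1,\dots,j\}$, with $h_0=1$, and put $B_n=\sum_{j=0}^{n-1}h_j$. The sequences $u$, $D$ and $h$ are all non-increasing.

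\begin{Prop}[Identities]\label{prop:id}
Equation \eqref{eq:exact} holds, and for all $n,j\ge1$,
\begin{align}
\E\binom{|\V|}{j}&=\frac nj\,u^{*j}(n),\label{eq:moments}\\
\sum_{k=1}^{n}u_{k-1}h_{n-k}&=1,\label{eq:renewal}\\
\pi_n=\sum_{i\ge1}\frac ni\,D^{*i}(n)&=\sum_{k=1}^nkD_kh_{n-k}.\label{eq:positive}
\end{align}
\end{Prop}

\begin{Prop}[Estimates]\label{prop:est}
For all $n\ge1$,
\begin{equation}\label{eq:twosided}
A_n^{-2}\le q_n\le 2A_n^{-1}.
\end{equation}
For every integer $L$ with $1\le L\le n/2$,
\begin{gather}
q_nA_n\ge\frac{L}{2n}\,e^{-\lambda Lf(n/2)},\label{eq:large}\\
1-e^{-\lambda nf(n)}\le\pi_n\le\lambda nf(n-2L+1)+\frac{n^2}{L^2}(A_n-1)^2.\label{eq:small}
\end{gather}
\end{Prop}

\subsection{Proof of Theorem \ref{teo:exact}}

Only \eqref{eq:order} remains to be shown. Take $\lambda=s/\sigma_n$. By the definition of $\sigma_n$,
\begin{equation}\label{eq:ratio}
\frac{u_k}{u_n}\le e^s\Big(\frac{n+1}{k+1}\Big)^s\qquad(0\le k<n),
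\end{equation}
with equality at $k=k_n$. Summing over $k$ gives
\begin{equation}\label{eq:Aup}
A_n(s/\sigma_n)\le\frac{(2e)^s}{1-s}\qquad(0<s<1).
\end{equation}
On the other hand $S_n\ge(k_n+1)u_{k_n}$, so
\begin{equation}\label{eq:Alow}
A_n(s/\sigma_n)\ge e^s\Big(\frac{n+1}{k_n+1}\Big)^{s-1}.
\end{equation}
Now apply \eqref{eq:twosided}. For $s\le1/6$ we get $\P(W_n>s)\ge(1-s)^2(2e)^{-2s}\ge1-6s$. For $s\ge1$ we get $\P(W_n>s)\le2e^{-s}$. Integrating in $s$ gives the bounds on $\E W_n$.\qed

\subsection{Proof of Propositions \ref{prop:id} and \ref{prop:est}}

\begin{proof}[Proof of Proposition \ref{prop:id}]
Let $K\subset\Z/n\Z$ have $j\ge1$ points, with cyclic gaps $i_1,\dots,i_j$ adding up to $n$. An arc meets $K$ if and only if it reaches the first point of $K$ at or after its position. A point of $K$ preceded by a gap $i$ plays this role for $i$ positions, and from these it is reached by arcs of length at least $1,2,\dots,i$ respectively. So the number of arcs meeting $K$ is Poisson with mean $\lambda(m(i_1)+\dots+m(i_j))$, and
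\begin{equation}\label{eq:product}
\P(K\subset\V)=u_{i_1}\cdots u_{i_j}.
\end{equation}
A set of $j$ points with one point marked is the same thing as a site together with a sequence of gaps $(i_1,\dots,i_j)$. This proves \eqref{eq:moments}.

Write $\hat u=\sum_{k\ge0}u_kz^k$, $\hat h=\sum_{k\ge0}h_kz^k$ and $\hat D=\sum_{k\ge1}D_kz^k$. By inclusion--exclusion,
\[
\frac{q_n}{n}=\sum_{j\ge1}\frac{(-1)^{j-1}}{j}\,[z^n](\hat u-1)^j=[z^n]\ln\hat u,
\]
which is \eqref{eq:exact}.

On the half-line, site $k$ is vacant with probability $u_k$, where we declare site $0$ vacant. This event depends only on the arcs starting in $\{1,\dots,k\}$, and when it occurs none of them covers a site beyond $k$. Decomposing according to the last vacant site in $\{0,\dots,n-1\}$ gives \eqref{eq:renewal}, that is, $(1-z)\hat u\hat h=1$. Since $(1-z)\hat u=1-\hat D$, we obtain
\[
\sum_{n\ge1}\pi_n\frac{z^n}{n}=-\ln(1-z)-\ln\hat u=-\ln(1-\hat D),\qquad
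\sum_{n\ge1}\pi_nz^n=\frac{z\hat D'}{1-\hat D}=z\hat D'\hat h.
\]
These are the two formulas in \eqref{eq:positive}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:est}]
\emph{Upper bound on $q_n$.} Differentiating \eqref{eq:exact} gives $\sum q_nz^n=z\hat u'(1-z)\hat h$. With $h_{-1}=0$,
\[
q_n=\sum_{k=1}^nku_k(h_{n-k}-h_{n-k-1})\le u_n\sum_{k=1}^nk(h_{n-k}-h_{n-k-1})=u_nB_n,
\]
because for $k<n$ the difference is non-positive and $u_k\ge u_n$. Grouping the terms of $S_nB_n$ by the sum of their indices and using \eqref{eq:renewal}, we get $S_nB_n\le2n-1$. Hence $q_n\le2/A_n$.

\emph{Lower bounds on $q_n$.} Put $w_k=u_ku_{n-k}$. By \eqref{eq:product} and the Cauchy--Schwarz inequality,
\[
q_n\ge\frac{(\E|\V|)^2}{\E|\V|^2}=\frac{nu_n^2}{\sum_{k=0}^{n-1}w_k}.
\]
The sequences $u_k$ and $u_{n-k}$ are oppositely ordered, so Chebyshev's sum inequality gives $\sum_{k<n}w_k\le S_n^2/n$. This completes \eqref{eq:twosided}. Next, $w_k=w_{n-k}$, and $w_k/w_{k-1}=e^{-\lambda(f(k)-f(n-k+1))}\le1$ for $k\le n/2$. Therefore
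\[
\sum_{k=0}^{n-1}w_k\le2\sum_{k=0}^{\lfloor n/2\rfloor}w_k\le\frac{2n}{L}\sum_{k=0}^{L-1}w_k\le\frac{2n}{L}S_nu_{n-L}\le\frac{2n}{L}S_nu_ne^{\lambda Lf(n/2)},
\]
which gives \eqref{eq:large}.

\emph{Bounds on $\pi_n$.} An arc of length at least $n$ covers the torus, and this gives the lower bound in \eqref{eq:small}. For the upper bound we use the last sum in \eqref{eq:positive}. For $k>n-2L$ we have $kD_k\le\lambda nf(n-2L+1)u_{k-1}$. By \eqref{eq:renewal}, these terms contribute at most $\lambda nf(n-2L+1)$. The other terms contribute at most
\begin{equation}\label{eq:rest}
h_{2L}\sum_{k=1}^nkD_k=h_{2L}\,nu_n(A_n-1).
\end{equation}
Equation \eqref{eq:renewal} at $2L$ gives $u_nB_{2L}\le1$. The same equation at $L$, with Chebyshev's sum inequality, gives $1\le S_LB_L/L$. Hence
\[
Lh_{2L}\le B_{2L}-B_L\le\frac1{u_n}-\frac{L}{S_L}=\frac{S_L-Lu_n}{u_nS_L}\le\frac{S_n-nu_n}{Lu_n^2}=\frac{n(A_n-1)}{Lu_n}.
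\]
Inserting this in \eqref{eq:rest} finishes the proof.
\end{proof}

\section{Gumbel Phase}\label{sec:gumbel}

We begin with two deterministic lemmas, which are also used in later sections. They are proved in Subsection \ref{subsec:useful}.

\begin{Lem}\label{lem:kappa}
For every distribution of $R$:
\begin{enumerate}
\item[(a)] $\kappa_n\le4$ and $\sigma_{n+1}/\sigma_n\to1$. For each $x>0$, the ratio $\sigma_{\lceil xn\rceil}/\sigma_n$ is bounded away from $0$ and $\infty$.
\item[(b)] For $c\in[0,1)$, $\kappa_n\to c$ if and only if $\theta_n\to c$.
\item[(c)] If $\kappa_n\to c\in(0,1]$, then $f\in\RV_{-1}$.
\item[(d)] For $c>1$, $\kappa_n\to c$ if and only if $f\in\RV_p$ with $p=c-2-\ln c$. This forces $c\le c_*$.
\end{enumerate}
\end{Lem}

\begin{Lem}\label{lem:conv}
Let $v_1\ge\dots\ge v_n\ge0$ and $\|v\|=\sum_{k=1}^nv_k$. Then $\frac nj v^{*j}(n)\le\|v\|^j$ for all $j\ge1$.

Suppose now that $v$ depends on $n$, and let $\phi$ be continuous and integrable on $(0,1]$. If $nv_{\lceil yn\rceil}\to\phi(y)$ for all $y\in(0,1]$ and $\|v\|\to\int_0^1\phi$, then $nv^{*j}(n)\to\phi^{*j}(1)$ for all $j\ge1$.
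\end{Lem}

The next proposition contains the Gumbel limit as the case $c=0$, since $E_1(z)=e^z$.

\begin{Prop}[Fluctuations]\label{prop:ML}
If $\theta_n\to c\in[0,1)$, then \eqref{eq:ML} holds for every $x\in\R$.
\end{Prop}

\subsection{Proof of Theorem \ref{teo:A} and Corollary \ref{cor:mean}}

\begin{proof}[Proof of Theorem \ref{teo:A}]
Statements 1 and 2 are equivalent by Lemma \ref{lem:kappa}(b). Statement 2 implies 3 by Proposition \ref{prop:ML}, and 3 implies 4 with $t_n=n\ln n/m(n)$.

Suppose that 1 fails, so that $\kappa_n\ge\kappa>0$ along a subsequence. On it, \eqref{eq:order} and \eqref{eq:small} give $1-e^{-\kappa s}\le\P(W_n\le s)\le6s$ for all $s>0$. The tight sequence $(W_n)_n$ thus has a non-constant subsequential limit. Under 4, every subsequential limit of $W_n$ would be constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mean}]
Since $m(n)\to\mu$, item 2 follows from Theorem \ref{teo:A}.

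For item 1, note that $\mu-m(n)=\E(R-n)^+\ge nf(2n)$. So the tail condition implies $\theta_n\to0$. The stated convergence also implies $\theta_n\to0$, through statement 4 of Theorem \ref{teo:A}. In both directions we may therefore use statement 3, and the equivalence follows from
\[
\frac\mu nT_n-\ln n=\frac{\mu}{m(n)}\Big(\frac{m(n)}nT_n-\ln n\Big)+\frac{\mu-m(n)}{m(n)}\ln n.
\]
The last claim of item 1 holds because $\E[(R-n)^+]\ln n\le\E[R\ln R;\,R>n]$.

For item 3 we let rare long arcs compete with the short ones, as in the lottery example of \cite{FLM}. Let $r_j=2^{2^j}$ and $\P(R=r_j)=1/(r_j\ln r_j)$ for $j\ge1$, and put the remaining mass at $1$. The moments in question are finite since $\sum_j(\ln r_j)^{a-1}<\infty$. We have $nf(n)\ln n\ge1$ at $n=r_j$, so item 2 excludes a positive limit. We also have $nf(n)\ln n\le2$ for all $n$. Treating $k<\sqrt n$ and $k\ge\sqrt n$ separately in \eqref{eq:def} gives $\sigma_n=O(1/\ln n)$. By \eqref{eq:order}, the limit cannot be zero either.
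\end{proof}

\subsection{Proof of Proposition \ref{prop:ML}}

Take $\lambda=(\ln n+x)/m(n)$, so that $nu_n=e^{-x}$. We check the hypotheses of Lemma \ref{lem:conv} for $v=(u_1,\dots,u_n)$ and $\phi(y)=e^{-x}y^{-c}$.

Since $f(i)/m(i)=(c+o(1))/(i\ln i)$, we have
\begin{equation}\label{eq:loglog}
\ln\frac{m(n)}{m(k)}=-\sum_{i=k+1}^n\ln\Big(1-\frac{f(i)}{m(i)}\Big)=(c+o(1))\ln\frac{\ln n}{\ln k}
\end{equation}
as $k\to\infty$, uniformly in $n\ge k$. For $k=\lceil yn\rceil$ this gives $\lambda(m(n)-m(k))\to c\ln(1/y)$. Hence $nu_{\lceil yn\rceil}\to\phi(y)$.

By bounded convergence, $\sum_{\e n<k\le n}u_k\to\int_\e^1\phi$ for every $\e\in(0,1)$. To control the small indices, fix $a\in(c,1)$ and write $\beta=\ln k/\ln n$. By \eqref{eq:loglog} there is $K\geq2$ such that $m(k)/m(n)\ge\beta^a$ whenever $K\le k\le n$. Thus
\[
u_k\le e^{|x|}\exp\{-\beta^a\ln n\}\qquad(K\le k\le n).
\]
It also follows that $m(n)=O(\ln^an)$. So $\lambda\to\infty$, and $u_k\to0$ for each fixed $k\ge1$.

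Let $\beta_0=2^{-1/(1-a)}$. If $\beta\le\beta_0$, then $\beta^a\ge2\beta$. If $\beta_0\le\beta\le1$, concavity gives $\beta^a-\beta\ge\beta_0(1-\beta)$. In either case,
\[
u_k\le e^{|x|}\big(k^{-2}+k^{-1}(k/n)^{\beta_0}\big)\qquad(K\le k\le n).
\]
Together with $u_k\to0$ for fixed $k$, this gives $\limsup_n\sum_{1\le k\le\e n}u_k\le e^{|x|}\e^{\beta_0}/\beta_0$. Letting $\e\to0$, we conclude that $\|v\|\to\int_0^1\phi$.

Put $w=\Gamma(1-c)e^{-x}$. By \eqref{eq:moments}, Lemma \ref{lem:conv} and Dirichlet's integral, for every $j\ge1$,
\[
\E\binom{|\V|}{j}\longrightarrow\frac{\phi^{*j}(1)}{j}=\frac{w^j}{j\,\Gamma(j(1-c))}=\frac{(1-c)\,w^j}{\Gamma(1+j(1-c))}.
\]
These limits are summable in $j$. The Bonferroni inequalities therefore give
\[
\P(\V=\emptyset)\longrightarrow1+(1-c)\big(E_{1-c}(-w)-1\big),
\]
which is \eqref{eq:ML}.\qed

\section{Compact Support Phase}\label{sec:compact}

By \eqref{eq:renewal} and \eqref{eq:positive}, $\pi_n$ is a weighted average of the numbers $k(1-e^{-\lambda f(k)})$. When $f\in\RV_{-1}$, these numbers are almost constant for $k$ of order $n$. This is the source of the uniform law.

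\begin{proof}[Proof of Theorem \ref{teo:B}]
Let $f\in\RV_{-1}$ and $\e\in(0,1/2)$. Uniformly in $\e n\le k\le n$ we have $kf(k)/(nf(n))\to1$, and so $(m(n)-m(k))/(nf(n))=\ln(n/k)+o(1)$. Hence
\[
\frac1{nf(n)}\max_{\e n\le k<n}\frac{m(n)-m(k)}{1+\ln\frac{n+1}{k+1}}\longrightarrow\frac{\ln(1/\e)}{1+\ln(1/\e)}.
\]
The right side is less than $1$, and tends to $1$ as $\e\to0$. This shows both that $\limsup\kappa_n\le1$ and that $k_n/n\to0$.

Now work along a subsequence on which $\kappa_n\to c$. Fix $\alpha>0$ and take
\[
\lambda=\frac{\alpha}{nf(n)}=\frac{\alpha/\kappa_n}{\sigma_n},\qquad\text{so that}\qquad\pi_n(\lambda)=\P(f(n)T_n\le\alpha).
\]
If $\alpha>c$, there is $s>1$ with $\alpha/\kappa_n\ge s$ for large $n$. Since $k_n/n\to0$, \eqref{eq:Alow} gives $A_n\to\infty$. By \eqref{eq:twosided}, $\pi_n\to1$.

If $\alpha<c$, there is $s<1$ with $\alpha/\kappa_n\le s$ for large $n$. By \eqref{eq:renewal} and \eqref{eq:positive},
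\[
\pi_n-\alpha=\sum_{k=1}^n(kD_k-\alpha u_{k-1})h_{n-k}.
\]
Let $K=\lfloor\e n\rfloor$. Uniformly in $K<k\le n$ we have $k\lambda f(k)\to\alpha$, and so $kD_k=(\alpha+o(1))u_{k-1}$. By \eqref{eq:renewal}, these terms contribute $o(1)$.

Both $\sum_{k\le K}kD_k$ and $\sum_{k\le K}\alpha u_{k-1}$ are at most $S_K$. So the terms with $k\le K$ contribute at most $h_{n-K}S_K$ in absolute value. By \eqref{eq:renewal}, $h_{n-K}\le1/S_{n-K+1}\le2/(nu_n)$. Using \eqref{eq:ratio},
\[
h_{n-K}S_K\le\frac{2e}{n}\sum_{k=1}^K\Big(\frac{n+1}{k}\Big)^s\le\frac{4e\,\e^{1-s}}{1-s}.
\]
Letting $n\to\infty$ and then $\e\to0$ gives $\pi_n\to\alpha$. This proves \eqref{eq:B}. The remaining assertions are Lemma \ref{lem:kappa}(b), (c) and Proposition \ref{prop:ML}.
\end{proof}

Let us verify Remark \ref{rmk:log}. For $b<0$, summing $f$ gives $\theta_n\to\max\{1+b,0\}$. For $b\ge0$ and $\e>0$, there is $i_0$ such that $if(i)\le(1+\e)nf(n)$ whenever $i_0\le i\le n$. Since $\sum_{i=k+1}^n1/i\le1+\ln\frac{n+1}{k+1}$, we get $\sigma_n\le(1+\e)nf(n)+O(1/\ln n)$. Thus $\liminf\kappa_n\ge1$, and so $\kappa_n\to1$.

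\section{Pre-exponential and Exponential Phases}\label{sec:preexp}

This section proves the direct parts of Theorems \ref{teo:C} and \ref{teo:D}. The converses are proved in Section \ref{sec:converse}.

\begin{Prop}\label{prop:preexp}
Let $f\in\RV_p$ with $p\in(-1,0]$. Then \eqref{eq:Zp} defines a continuous law, and $f(n)T_n\Dto Z_p$. Moreover, $Z_0$ is exponential with mean one.
\end{Prop}

\begin{proof}
Fix $\alpha>0$, take $\lambda=\alpha/(nf(n))$, and recall that $\gamma=1+p$. By Karamata's theorem, $\lambda m(\lceil yn\rceil)\to\alpha y^\gamma/\gamma$. Hence
\[
nD_{\lceil yn\rceil}\to\phi(y):=\alpha y^{\gamma-1}e^{-\alpha y^\gamma/\gamma},\qquad
\sum_{k=1}^nD_k=1-u_n\to1-e^{-\alpha/\gamma}=\int_0^1\phi<1.
\]
By Lemma \ref{lem:conv}, the terms of the first series in \eqref{eq:positive} converge and are dominated by a geometric series. Therefore
\[
\P(f(n)T_n\le\alpha)\longrightarrow\Phi(1),\qquad\text{where }\Phi(y)=\sum_{j\ge1}\frac{\phi^{*j}(y)}{j}.
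\]

We compute $\Phi$ from its Laplace transform. Each $\phi^{*j}$ is continuous on $(0,\infty)$. Since $\phi$ is non-increasing, $y\phi^{*j}(y)/j\le(\int_0^y\phi)^j$, exactly as in Lemma \ref{lem:conv}. So $\Phi$ is continuous. Integration by parts gives
\[
1-\int_0^\infty e^{-sy}\phi(y)\,dy=s\int_0^\infty e^{-sy-\alpha y^\gamma/\gamma}\,dy=\E\exp\Big\{-\frac{\alpha}{\gamma}s^{-\gamma}\xi^\gamma\Big\}.
\]
The moment generating function of $\xi^\gamma$ is analytic near zero, so $|\chi_k|/k!\le C^k$ for some $C$. For large $s$ we thus have
\[
\int_0^\infty e^{-sy}\Phi(y)\,dy=-\ln\Big(1-\int_0^\infty e^{-sy}\phi(y)\,dy\Big)=-\sum_{k\ge1}\frac{\chi_k}{k!}\Big(-\frac\alpha\gamma\Big)^ks^{-k\gamma}.
\]
By Fubini's theorem, this is also the transform of the continuous function
\[
y\mapsto-\sum_{k\ge1}\frac{\chi_k}{k!}\Big(-\frac\alpha\gamma\Big)^k\frac{y^{k\gamma-1}}{\Gamma(k\gamma)}.
\]
So the two functions agree, and $1-\Phi(1)$ is the right side of \eqref{eq:Zp}. That expression is an entire function of $\alpha$, equal to $1$ at $\alpha=0$. As $f(n)T_n=\kappa_nW_n$ is tight, it is the tail of a continuous probability law. For $p=0$ we have $\chi_k=(k-1)!$, and the tail is $e^{-\alpha}$.
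\end{proof}

\section{Proof of Theorem \ref{teo:Bs}}\label{sec:MS}

Let $\mathcal I$ be the family of all integer translates of the intervals $(x,x+y)$. The circle is covered exactly when $\mathcal I$ covers $\R$; call this event $F$. Call the intervals $[i/n,(i+1)/n]$, $i\in\Z$, \emph{cells}. Let $F_n$ be the event that each cell is contained in a single member of $\mathcal I$.

Clearly $F_n\subset F$. Conversely, on $F$ the open cover $\mathcal I$ of $[0,1]$ has a positive Lebesgue number, so $F_n$ holds for all large $n$. Hence $\P(F_n)\to\pi(\alpha)$.

If $x\in[(i-1)/n,i/n)$, the cells contained in $(x,x+y)$ are consecutive and begin with cell $i$. For given $i$ and $r\ge1$, the number of such intervals that contain at least $r$ cells is Poisson with mean
\[
\alpha\int_0^{1/n}\frac{dt}{r/n+t}=\alpha\ln\Big(1+\frac1r\Big).
\]
Identify the cells modulo $1$ with $\Z/n\Z$. We obtain exactly the discrete model with $f(r)=\log_2(1+1/r)$, $r\in\N$, and $\lambda=\alpha\ln2$. So $\P(F_n)=\P(T_n\le\alpha n\ln2)$ for this tail.

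Here $m(n)=\log_2(n+1)$, so both $nf(n)$ and $\sigma_n$ tend to $1/\ln2$. Thus $\kappa_n\to1$, and Theorem \ref{teo:B} gives $\P(F_n)\to\min\{\alpha,1\}$.\qed

\section{There are no other phases}\label{sec:converse}

The remaining step is to show that the existence of a limit law forces the tail to be regular.

\begin{Prop}[Rigidity]\label{prop:rigid}
Suppose that $(T_n-b_n)/a_n\Dto Y$ with $Y$ non-constant, and that $\limsup\kappa_n>0$. Then $\liminf\kappa_n>0$, and $f\in\RV_p$ for an index $p\in[-1,0]$ that depends only on the type of $Y$.
\end{Prop}

\subsection{Proof of Theorems \ref{teo:main}, \ref{teo:C} and \ref{teo:D}}

Suppose first that $\kappa_n\to c$. The map $c\mapsto c-2-\ln c$ is an increasing bijection from $(1,c_*]$ onto $(-1,0]$. So Lemma \ref{lem:kappa}, Theorems \ref{teo:A} and \ref{teo:B}, and Proposition \ref{prop:preexp} give $c\le c_*$ and the limits in the table. Every $c$ occurs, as shown by the tails of Remark \ref{rmk:log}, the tails $r^p$, and any slowly varying tail.

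Conversely, suppose that $T_n$ has a limit law $Y$. If $\kappa_n\to0$ there is nothing to prove. Otherwise Proposition \ref{prop:rigid} applies. If $p>-1$, then $\kappa_n$ converges by Lemma \ref{lem:kappa}(d). If $p=-1$, every limit point $c$ of $\kappa_n$ lies in $(0,1]$. By Theorem \ref{teo:B} and convergence of types, $\min\{V,c\}$ has the type of $Y$. Then $1-c$ is the total mass of the atoms of $Y$, so there is only one limit point.

It remains to see that the types in the table are distinct. Only the Gumbel law has support unbounded below. For $c>0$, the type determines the index $p$ by Proposition \ref{prop:rigid}. If $p>-1$, the index determines $c$. If $p=-1$, the mass of the atom does. This proves Theorem \ref{teo:main}.

Finally, suppose that $T_n$ has a limit law of the type of $Z_p$, with $p\in(-1,0]$. By Theorem \ref{teo:main}, $\kappa_n$ tends to the corresponding $c>1$, and Lemma \ref{lem:kappa}(d) gives $f\in\RV_p$. Together with Proposition \ref{prop:preexp}, this proves Theorems \ref{teo:C} and \ref{teo:D}.\qed

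\subsection{Proof of Proposition \ref{prop:rigid}}

We compare the tori of sizes $xn$, for different $x>0$, at a common intensity of arcs. Their cover times converge to multiples of one random variable. The multiples can be read from the lower tail and also from the upper tail. Equating the two answers gives a differential equation whose solutions are powers.

Call an increasing sequence of integers \emph{admissible} if $\kappa_n$ is bounded below by a positive constant along it. By hypothesis such sequences exist. In Steps 1 to 3 we fix one, and take all limits along it.

\medskip\noindent\textbf{Step 1: a limiting tail.}
For $x>0$, put $N=\lceil xn\rceil$ and
\[
g_n(x)=\frac{nf(xn)}{\sigma_n}=\frac nN\cdot\frac{\sigma_N}{\sigma_n}\cdot\kappa_N.
\]
Each $g_n$ is non-increasing. For each $x$, the sequence $g_n(x)$ is bounded by Lemma \ref{lem:kappa}(a). By Helly's theorem we may pass to a subsequence on which $g_n\to g$ at all continuity points of a non-increasing function $g:(0,\infty)\to[0,\infty)$. Let $\mathcal G$ be the set of these points, and put $\ell(x)=xg(x)$. Since $g_n(1)=\kappa_n$, we have $g>0$ on $(0,1)$.

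\medskip\noindent\textbf{Step 2: the lower tail.}
Fix $x\in\mathcal G$. The variables $\sigma_nT_N/N=(\sigma_n/\sigma_N)W_N$ are tight, by \eqref{eq:order} and Lemma \ref{lem:kappa}(a). Let $Y_x\ge0$ be any subsequential limit. By \eqref{eq:order}, it has no atom at $0$.

We claim that $\P(Y_x\le s)>0$ for every $s>0$. Divide $\Z/N\Z$ into $M=\lceil3x\rceil$ consecutive blocks whose sizes differ by at most one. For large $n$ each block has at most $n/2$ sites. The torus is then covered as soon as every block contains the position of an arc of length at least $n$. At time $sN/\sigma_n$, the numbers of such arcs in the blocks are independent Poisson variables with means $(1+o(1))s\kappa_nx/M$. These means are bounded below, which proves the claim.

So $Y_x$ is non-constant, and its support has infimum $0$. By convergence of types, it has the type of $Y$. We may therefore translate $Y$ so that its support has infimum $0$. Then $Y_x$ is distributed as a positive multiple of $Y$.

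To find the multiple, apply \eqref{eq:small} on $\Z/N\Z$ with $\lambda=s/\sigma_n$ and $L=\lfloor\e N/2\rfloor$, where $\e\in(0,1/2)$. By \eqref{eq:Aup} and Lemma \ref{lem:kappa}(a), $A_N(\lambda)-1\le C_xs$ for small $s$, uniformly in $n$. In the limit we obtain, for all small $s$,
\[
1-e^{-s\ell(x)}\le\P(Y_x\le s)\le sx\,g\big((1-2\e)x\big)+C_{x,\e}\,s^2.
\]
Divide by $s$, let $s\to0$, and then let $\e\to0$. Since $g$ is continuous at $x$,
\begin{equation}\label{eq:slope}
\lim_{s\downarrow0}\frac{\P(Y_x\le s)}{s}=\ell(x).
\end{equation}
Taking $x<1$ shows that $\P(Y\le s)/s$ has a finite positive limit. Rescale $Y$ so that this limit is $1$. The two normalizations select a unique law within the type, so they do not depend on the admissible sequence.

For every $x\in\mathcal G$, \eqref{eq:slope} now shows that $\ell(x)>0$ and that $Y_x$ is distributed as $Y/\ell(x)$. In particular all the subsequential limits agree, and
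\begin{equation}\label{eq:allx}
\frac{\sigma_nT_N}{N}\Dto\frac{Y}{\ell(x)}\qquad(x\in\mathcal G).
\end{equation}

\medskip\noindent\textbf{Step 3: the upper tail.}
Fix $y<x$ in $\mathcal G$. Put $N=\lceil xn\rceil$, $N'=\lceil yn\rceil$ and $I=\int_y^xg>0$. For $s>0$ take $\lambda=s/\sigma_n$. In this step the constants $C$ may depend on $x$ and $y$, but not on $s$.

Use \eqref{eq:large} with $L=\lfloor N/(2+s)\rfloor$, and note that $\lambda Lf(N/2)\le(N/n)g_n(x/2)\le C$. Together with \eqref{eq:twosided}, this gives for large $n$
\[
\frac1{C(1+s)}\le q_N(\lambda)A_N(\lambda)\le2.
\]
The same bounds hold for $N'$. On the other hand,
\[
\frac{A_N(\lambda)}{A_{N'}(\lambda)}=\frac{N'S_N}{NS_{N'}}\,\exp\Big\{s\int_{N'/n}^{N/n}g_n\Big\}.
\]
The first factor lies in $[N'/N,1]$ because $u$ is non-increasing. The second tends to $e^{sI}$. Write $Q(t)=\P(Y>t)$. By \eqref{eq:allx},
\begin{equation}\label{eq:functional}
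\frac{Q(s\ell(y))}{C(1+s)}\le e^{sI}\,Q(s\ell(x))\le C(1+s)\,Q(s\ell(y)).
\end{equation}
This holds first for all but countably many $s>0$, and then for all $s>0$ by right continuity.

Suppose that $Y$ is bounded. By \eqref{eq:functional}, $Q(s\ell(x))$ and $Q(s\ell(y))$ vanish for the same values of $s$. Hence $\ell(x)=\ell(y)$. In this case put $\gamma=0$.

Suppose that $Y$ is unbounded. Then $\psi=-\ln Q$ is finite and non-decreasing, and \eqref{eq:functional} says that
\[
\psi(s\ell(x))-\psi(s\ell(y))=sI+O(\ln(2+s)).
\]
As $I>0$, the ratio $r=\ell(x)/\ell(y)$ exceeds $1$. We may rewrite the estimate as
\[
\psi(t)-\psi(t/r)=\frac{tI}{\ell(x)}+O(\ln(2+t)).
\]
Adding this at $t,t/r,t/r^2,\dots$, until the argument drops below $1$, gives
\[
\psi(t)=\frac{I}{\ell(x)-\ell(y)}\,t+O(\ln^2t)\qquad(t\to\infty).
\]
So $\gamma=\lim_{t\to\infty}t/\psi(t)$ exists and equals $(\ell(x)-\ell(y))/I$.

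In both cases $\gamma\ge0$ depends only on the law of $Y$, and
\[
\ell(x)-\ell(y)=\gamma\int_y^x\frac{\ell(t)}{t}\,dt\qquad\text{for all }y<x\text{ in }\mathcal G.
\]
Since $\mathcal G$ is dense, the monotone function $g$ has no jumps. So $\mathcal G=(0,\infty)$, and the equation gives $\ell(x)=\ell(1)x^\gamma$. As $g$ is non-increasing, $\gamma\le1$.

\medskip\noindent\textbf{Step 4: the whole sequence.}
We have shown that every admissible sequence has a subsequence on which $g_n(x)\to\ell(1)x^{\gamma-1}$ for all $x>0$, with $\ell(1)>0$. By monotonicity the convergence is locally uniform. Using also $\sigma_{n+1}/\sigma_n\to1$, we have on this subsequence
\begin{equation}\label{eq:sub}
\frac{f(xn)}{f(n)}\to x^{\gamma-1},\qquad\kappa_n\to\ell(1),\qquad\kappa_{n+1}\to\ell(1).
\end{equation}
Moreover $W_n\Dto Y/\ell(1)$ by \eqref{eq:allx}. Since $\E W_n\le2$, Fatou's lemma gives $\ell(1)\ge\kappa_*:=\E Y/2>0$. The constant $\kappa_*$ does not depend on the admissible sequence. In particular $\limsup\kappa_n\ge\kappa_*$.

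Suppose that $\liminf\kappa_n=0$. Then there are infinitely many $n$ with $\kappa_n\ge\kappa_*/2>\kappa_{n+1}$. They form an admissible sequence, and the last limit in \eqref{eq:sub} gives a contradiction.

Therefore $\liminf\kappa_n>0$, and every increasing sequence is admissible. So the first limit in \eqref{eq:sub} holds along all the integers. Since $f$ is monotone, $f\in\RV_{\gamma-1}$.\qed

\section{Open questions}\label{sec:open}

The results above answer the first two questions of \cite[Section 7]{CT}. We do not settle the following ones.
\begin{enumerate}
\item When $\kappa_n$ does not converge, which laws arise along subsequences? Theorem \ref{teo:B} describes the limits of $f(n)T_n$ for $f\in\RV_{-1}$, but we have no such list for irregular tails.
\item At what rate does the convergence take place in each phase?
\item Is there an analogue of Theorem \ref{teo:main} in the higher-dimensional setting proposed in \cite{CT}? The product formula \eqref{eq:product} is special to dimension one.
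\end{enumerate}

\section{Appendix}

\subsection{Useful propositions}\label{subsec:useful}

We use three standard facts, all of which can be found in \cite[Chapter 0]{Re}.
\begin{itemize}
\item \emph{Uniform convergence.} If $f\in\RV_p$, then $f(xt)/f(t)\to x^p$ uniformly for $x$ in compact subsets of $(0,\infty)$.
\item \emph{Karamata's theorem.} If $f\in\RV_p$ with $p>-1$, then $m(n)\sim nf(n)/(1+p)$.
\item \emph{Convergence of types.} If $X_n\Dto X$ and $a_nX_n+b_n\Dto X'$, where $a_n>0$ and both limits are non-constant, then $X$ and $X'$ have the same type.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{lem:kappa}]
Put
\[
\delta_n=\ln\frac{n+1}{n},\qquad d_n=1+\ln\frac{n+1}{k_n+1},\qquad\eta_n=n\Big(1-\frac{\sigma_{n-1}}{\sigma_n}\Big).
\]
We first record two consequences of \eqref{eq:def}. Testing $\sigma_n$ with $k_{n-1}$, and $\sigma_{n-1}$ with $k_n$, gives for $n\ge2$
\[
\sigma_n(d_{n-1}+\delta_n)\ge\sigma_{n-1}d_{n-1}+f(n),\qquad\sigma_nd_n\le\sigma_{n-1}(d_n-\delta_n)+f(n).
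\]
(The second inequality is trivial if $k_n=n-1$.) Rearranging,
\begin{equation}\label{eq:eta}
\frac{\kappa_n-n\delta_n}{d_{n-1}}\le\eta_n\le\frac{\kappa_n-n\delta_n}{d_n-\delta_n}.
\end{equation}
Both denominators are at least $1$, and $n\delta_n\to1$.

Next, the function $j\mapsto m(j)-\sigma_n\ln(j+1)$ on $\{0,\dots,n\}$ attains its minimum at $k=k_n$. Comparing with $j=k+1$ and with $j<k$, we get
\begin{equation}\label{eq:max}
f(k+1)\ge\sigma_n\delta_{k+1},\qquad\text{and if }k\ge1,\qquad f(k)\le\sigma_n\delta_k,\quad\sigma_k\le\sigma_n.
\end{equation}

(a) The choice $k=\lfloor n/2\rfloor$ in \eqref{eq:def} gives $\kappa_n\le2(1+\ln2)\le4$. By \eqref{eq:eta}, $|\eta_n|\le4$. So for $N>n$,
\begin{equation}\label{eq:sumeta}
\ln\frac{\sigma_N}{\sigma_n}=\sum_{j=n+1}^N\frac{\eta_j}{j}+O(1/n),
\end{equation}
which proves (a). It also shows that if $\kappa_n\to c>0$ and $\eta_n\to\gamma$, then $f\in\RV_{\gamma-1}$, because $f(n)\sim c\sigma_n/n$.

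(b) The choice $k=0$ gives $\sigma_n\ge m(n)/(1+\ln(n+1))$, so $\kappa_n\le(1+o(1))\theta_n$. Hence either hypothesis implies $\limsup\kappa_n<1$. If $k=k_n$ tended to infinity along a subsequence, \eqref{eq:max} would give
\[
\kappa_k\ge\frac{kf(k+1)}{\sigma_n}\ge k\delta_{k+1}\to1,
\]
a contradiction. So $k_n$ is bounded and $d_n\sim\ln n$. As $\sigma_n\le m(n)/d_n$, we get $\sigma_n\sim m(n)/\ln n$. Thus $\kappa_n=(1+o(1))\theta_n$.

(c) If $c<1$, we have just seen that $d_n\to\infty$. If $c=1$, then $\kappa_n-n\delta_n\to0$. In both cases \eqref{eq:eta} gives $\eta_n\to0$, so $f\in\RV_{-1}$.

(d) Suppose that $\kappa_n\to c>1$. By \eqref{eq:eta}, $\eta_n\ge(c-1+o(1))/\ln n$, so \eqref{eq:sumeta} gives $\sigma_n\to\infty$. Since $f\le1$, \eqref{eq:max} forces $k_n\to\infty$. It then gives $\sigma_n\sim k_nf(k_n)\sim c\,\sigma_{k_n}$. Hence
\[
\sum_{j=k_n+1}^n\frac{\eta_j}{j}=\ln c+o(1),\qquad\sum_{j=k_n+1}^n\frac1j=d_n-1+o(1).
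\]
Put $\beta=(\ln c)/(c-1)\in(0,1)$. Inserting the two bounds of \eqref{eq:eta} in the first sum, we obtain
\[
1+(\beta+o(1))\min_{k_n<j\le n}d_j\;\le\;d_n\;\le\;1+(\beta+o(1))\max_{k_n\le j<n}d_j.
\]
Since $\beta<1$, the upper bound shows by induction that $d_n$ is bounded. Since $k_n\to\infty$, it follows that $\limsup d_n\le1+\beta\limsup d_n$ and $\liminf d_n\ge1+\beta\liminf d_n$. So $d_n\to1/(1-\beta)$. By \eqref{eq:eta},
\[
\eta_n\to(c-1)(1-\beta)=c-1-\ln c.
\]
Thus $f\in\RV_p$ with $p=c-2-\ln c$. As $f$ is non-increasing, $p\le0$, which means $c\le c_*$.

Conversely, let $f\in\RV_p$ with $\gamma=1+p>0$. By Karamata's theorem and monotonicity, $m(k)/(nf(n))=(k/n)^\gamma/\gamma+o(1)$ uniformly in $0\le k\le n$. Therefore
\[
\frac1{\kappa_n}\longrightarrow\max_{0<x<1}\frac{1-x^\gamma}{\gamma(1-\ln x)}.
\]
The maximum is attained, and it lies in $(0,1)$ because $1-x^\gamma\le-\gamma\ln x$. So $\kappa_n$ converges to some $c'>1$. By the first part $c'-2-\ln c'=p$, and hence $c'=c$.
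\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:conv}]
Monotonicity gives $iv_i\le\|v\|$. Writing $n=i_1+\dots+i_j$ and using symmetry,
\[
nv^{*j}(n)=j\sum_{i_1+\dots+i_j=n}(i_1v_{i_1})\,v_{i_2}\cdots v_{i_j}\le j\|v\|^j.
\]
For the limit we may assume $j\ge2$. Fix $\e\in(0,1/j)$. By monotonicity and the continuity of $\phi$, the convergence $nv_{\lceil yn\rceil}\to\phi(y)$ is uniform on $[\e,1]$. So the terms of $nv^{*j}(n)$ with all indices at least $\e n$ form a Riemann sum. It converges to the integral defining $\phi^{*j}(1)$, restricted to the points with all coordinates at least $\e$.

Every other term has one index below $\e n$ and another at least $n/j$. These terms contribute at most
\[
j^2\,nv_{\lceil n/j\rceil}\,\|v\|^{j-2}\sum_{k<\e n}v_k.
\]
By the hypotheses, the last sum tends to $\int_0^\e\phi$ and the other factors stay bounded. Letting $\e\to0$ completes the proof.
\end{proof}

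\subsection{The discrete time case}\label{subsec:discrete}

The next proposition shows that any affine normalization of $\tau_n$ has the same limits in distribution as the same normalization of $T_n$.

\begin{Prop}
For every distribution of $R$, $\ \sup_t|\P(T_n\le t)-\P(\tau_n\le t)|\to0$.
\end{Prop}

\begin{proof}
Put $\e_n=m(n)/n$, which tends to $0$ because $R$ is finite. A given site is hit at rate $\e_n$. On $\{T_n>t\}$, choose a site that is vacant at time $t$. It must be hit before the covering ends, so $\P(t<T_n\le t+s)\le s\e_n$ for all $t$ and all $s>0$.

Given $\tau_n$, the time $T_n$ is a sum of $\tau_n$ independent exponential variables of mean one. Hence
\[
\E(T_n-\tau_n)^2=\E\tau_n=\E T_n\le\frac{2n}{\sigma_n}.
\]
Take $k=\lfloor m(n)/2\rfloor$ in \eqref{eq:def} and use $m(k)\le k$. This gives $\sigma_n\ge m(n)/(2\ln(4e/\e_n))$. Therefore, for all $t$ and all $s>0$,
\begin{align*}
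|\P(T_n\le t)-\P(\tau_n\le t)|&\le\P(|T_n-\tau_n|\ge s)+\P(t-s<T_n\le t+s)\\
&\le\frac{4\ln(4e/\e_n)}{\e_ns^2}+2s\e_n.
\end{align*}
With $s=\e_n^{-2/3}$, the right side tends to $0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} D.~J. Aldous. Threshold limits for cover times. \emph{J. Theoret. Probab.}, 4:197--211, 1991.

\bibitem{CT} A.~M. Campos and A.~Teixeira. Covering distributions. arXiv:2401.15208, 2024.

\bibitem{Do} C.~Domb. The problem of random intervals on a line. \emph{Proc. Cambridge Philos. Soc.}, 43:329--341, 1947.

\bibitem{ER} P.~Erd\H{o}s and A.~R\'enyi. On a classical problem of probability theory. \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.}, 6:215--220, 1961.

\bibitem{FLM} V.~Falgas-Ravry, J.~Larsson, and K.~Markstr\"om. Speed and concentration of the covering time for structured coupon collectors. \emph{Adv. in Appl. Probab.}, 52, 2020. arXiv:1601.04455.

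\bibitem{Fe} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications, Vol.~II}. Wiley, second edition, 1971.

\bibitem{FFS} P.~J. Fitzsimmons, B.~Fristedt, and L.~A. Shepp. The set of real numbers left uncovered by random covering intervals. \emph{Z. Wahrsch. Verw. Gebiete}, 70:175--189, 1985.

\bibitem{GGJR} S.~Gallo, N.~L. Garcia, V.~V. Junior, and P.~M. Rodr\'iguez. Rumor processes on $\N$ and discrete renewal processes. \emph{J. Stat. Phys.}, 155:591--602, 2014.

\bibitem{J83} S.~Janson. Random coverings of the circle with arcs of random lengths. In \emph{Probability and Mathematical Statistics: Essays in Honour of Carl-Gustav Esseen}. Uppsala, 1983.

\bibitem{J86} S.~Janson. Random coverings in several dimensions. \emph{Acta Math.}, 156:83--118, 1986.

\bibitem{J88} S.~Janson. Random coverings of the circle by arcs with restricted endpoints. \emph{J. Appl. Probab.}, 25, 1988.

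\bibitem{JMZ} V.~V. Junior, F.~P. Machado, and M.~Zuluaga. Rumor processes on $\N$. \emph{J. Appl. Probab.}, 48:624--636, 2011.

\bibitem{Ka} J.-P. Kahane. \emph{Some Random Series of Functions}. Cambridge University Press, second edition, 1985.

\bibitem{Ma} B.~B. Mandelbrot. Renewal sets and random cutouts. \emph{Z. Wahrsch. Verw. Gebiete}, 22:145--157, 1972.

\bibitem{Re} S.~I. Resnick. \emph{Extreme Values, Regular Variation, and Point Processes}. Springer, 1987.

\bibitem{ShC} L.~A. Shepp. Covering the circle with random arcs. \emph{Israel J. Math.}, 11:328--345, 1972.

\bibitem{ShL} L.~A. Shepp. Covering the line with random intervals. \emph{Z. Wahrsch. Verw. Gebiete}, 23:163--170, 1972.

\bibitem{SH} A.~F. Siegel and L.~Holst. Covering the circle with random arcs of random sizes. \emph{J. Appl. Probab.}, 19:373--381, 1982.

\bibitem{St} W.~L. Stevens. Solution to a geometrical problem in probability. \emph{Ann. Eugenics}, 9:315--320, 1939.

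\end{thebibliography}

\end{document}
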